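\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\Gr{\operatorname{Gr}}
\def\Jac{\operatorname{Jac}}
\def\ord{\operatorname{ord}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cone{\widehat{\Pi}}

\begin{document}

\title[Totally positive bases of a positroid cell]{The optimal totally positive bases\\ of a positroid cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talaska recovered the Le-coordinates of a positroid cell from one particular set of Pl\"ucker coordinates, which is a totally positive base of the smallest possible size. We characterize all such bases, for every cell, by the condition that a logarithmic Jacobian equals $\pm1$, and we show that they coincide with the smallest positivity tests. Those in which every Pl\"ucker coordinate is a Laurent polynomial are classified by a positroid version of weak separation. For the top cell, the smallest bases and the smallest tests are exactly the maximal weakly separated collections. This proves a conjecture of Scott for tests of minimum size. For tests that are only minimal under inclusion, we give a counterexample.
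\end{abstract}

\maketitle

Each cell in Postnikov's decomposition of the totally nonnegative Grassmannian is parametrized by its Le-coordinates \cite{Pos}. Talaska \cite{Tal} wrote these as Laurent monomials in a minimal set of Pl\"ucker coordinates, and so obtained one totally positive base, in the sense of Fomin and Zelevinsky \cite{FZ}, for each cell. Muller and Speyer \cite{MS17} later inverted the boundary measurement map of every reduced plabic graph, using twisted Pl\"ucker coordinates. Many more bases now come from cluster algebras: see \cite{Sco06,OPS} for the top cell and \cite{GL,FSB,MMSV} for arbitrary cells. These results construct bases, but do not say whether there are others. For the top cell, Scott \cite[Section~8]{Sco05} conjectured that the minimal positivity tests are exactly the maximal weakly separated collections. Oh, Postnikov, and Speyer \cite{OPS} proved that these collections are tests. We know of no earlier result in the converse direction.

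In this paper, we determine all sets of Pl\"ucker coordinates, of the same size as Talaska's, from which the Le-coordinates can be recovered without subtraction (Theorem~\ref{thm:bases}). The criterion comes from a general inverse function theorem for subtraction-free maps. We then classify the bases that share the Laurent property of Talaska's base (Theorem~\ref{thm:laurent}). Lower cells can have bases without this property, but the top cell cannot, and Scott's conjecture for tests of minimum size follows (Theorem~\ref{thm:top}). As in Scott's definition, a test is required to work on complex points. We do not settle the variant for the top cell in which only real points are tested.

\section{Positroid cells and totally positive bases}\label{sec:defs}

This section fixes notation and recalls the results of Postnikov and Talaska. Throughout, ``positive'' means real and positive.

Let $\M\subseteq\binom{[n]}{k}$ be a positroid with Le-diagram $L$, and put $m=|L|+1$, one more than the dimension of its cell. Let $\Pi$ be the Zariski closure of the cell in the complex Grassmannian $\Gr_{kn}$, and let $\cone$ be the affine cone over $\Pi$. We work with the cone over the cell,
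\[
C_\M=\{x\in\cone: P_J(x)>0\text{ for all }J\in\M\}.
\]
Let $t_1$ be the Pl\"ucker coordinate of the lexicographically first set in $\M$, and let $t_2,\dots,t_m$ be the Le-coordinates. For $J\in\M$, let $p_J(t)$ be $t_1$ times the generating function of non-intersecting path families with destination set $J$ in the $\Gamma$-network of $L$. This is a nonzero polynomial with nonnegative integer coefficients. Setting $P_J=p_J(t)$ defines a dominant map $\mu:(\C^*)^m\to\cone$, which restricts to a bijection $\R_{>0}^m\to C_\M$ \cite{Pos}.

\begin{thm}\cite{Tal}\label{thm:talaska}
There is an explicit $m$-element set $\B_L\subseteq\M$ such that each $t_i$ is a Laurent monomial in the $p_J$ with $J\in\B_L$.
\end{thm}

Talaska normalizes $t_1=1$, so our $\B_L$ is her set together with the first set in $\M$. The theorem identifies the function field of $\cone$ with $\C(t)$. It also shows that, for $t\in(\C^*)^m$,
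\begin{equation}\label{eq:pos}
\mu(t)\in C_\M\quad\Longleftrightarrow\quad t\in\R_{>0}^m.
\end{equation}

\begin{defn}
An expression is \emph{subtraction-free} if it is a ratio of nonzero polynomials with nonnegative integer coefficients. For $\B\subseteq\M$, write $P_\B=(P_I)_{I\in\B}$. We say that $\B$ is
\begin{itemize}
\item \emph{generating} if every $P_J$ with $J\in\M$ is a subtraction-free expression in $P_\B$;
\item a \emph{totally positive base} if it is generating and minimal under inclusion;
\item a \emph{positivity test} if every $x\in\cone$ at which $P_\B$ is positive lies in $C_\M$.
\end{itemize}
\end{defn}

A generating set is clearly a positivity test. A test has at least $m$ elements. Otherwise, the fiber of $(p_I)_{I\in\B}$ through a positive point would be a complex algebraic set of positive dimension. It would then contain non-real points, contradicting \eqref{eq:pos}. We call a base or a test \emph{optimal} if it has exactly $m$ elements, as $\B_L$ does.

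\section{Determining the optimal bases of a positroid cell}\label{sec:bases}

In this section, we characterize optimal bases by a single identity. For nonzero rational functions $f=(f_1,\dots,f_m)$ of $t$, set
\[
\omega_f=\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_m}{f_m},
\qquad
\Jac(f)=\det\left(\frac{t_j}{f_i}\frac{\partial f_i}{\partial t_j}\right),
\]
so that $\omega_f=\Jac(f)\,\omega_t$.

\begin{thm}\label{thm:bases}
For an $m$-element set $\B\subseteq\M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\B$ is a totally positive base.
\item[(b)] Each $t_i$ is a subtraction-free expression in $P_\B$.
\item[(c)] $\B$ is a positivity test.
\item[(d)] $\Jac(P_\B)$ is identically $1$ or identically $-1$.
\end{enumerate}
When these hold, $P_\B$ maps $C_\M$ bijectively onto $\R_{>0}^m$.
\end{thm}

Talaska's base is the case in which the matrix in (d) is itself constant. The next example is of a different kind.

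\begin{example}\label{ex:nonlaurent}
Let $\M=\binom{[5]}{2}\setminus\{45\}$, so that $m=6$, and let $\B=\{12,23,34,14,13,25\}$. The Pl\"ucker relations on $\Pi$ give
\[
P_{24}=\frac{P_{12}P_{34}+P_{14}P_{23}}{P_{13}},\qquad
P_{15}=\frac{P_{14}P_{25}}{P_{24}},\qquad
P_{35}=\frac{P_{34}P_{25}}{P_{24}}.
\]
Thus $\B$ is an optimal base, but $P_{15}$ is not a Laurent polynomial in $P_\B$.
\end{example}

We deduce Theorem~\ref{thm:bases} from a statement that does not involve Grassmannians.

\begin{prop}\label{prop:inverse}
Let $f_1,\dots,f_m$ be nonzero Laurent polynomials in $t_1,\dots,t_m$ with nonnegative integer coefficients. The following are equivalent.
\begin{enumerate}
\item Each $t_j$ is a subtraction-free expression in $f$.
\item If $t\in(\C^*)^m$ and $f(t)\in\R_{>0}^m$, then $t\in\R_{>0}^m$.
\item $\Jac(f)$ is identically $1$ or identically $-1$.
\end{enumerate}
When these hold, $f$ maps $\R_{>0}^m$ bijectively onto itself.
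\end{prop}

The proof uses two known lemmas, whose short proofs we include. A valuation $\nu$ is \emph{monomial in $g=(g_1,\dots,g_m)$} if
$\nu(\sum c_\alpha g^\alpha)=\min\{\nu(g^\alpha):c_\alpha\neq0\}$ for every nonzero Laurent polynomial with complex coefficients.

\begin{lemma}\label{lem:pole}
Let $D$ be a prime divisor on a smooth complex variety of dimension $m$, and let $g_1,\dots,g_m$ be nonzero rational functions. Then $\omega_g$ has a pole along $D$ if and only if some $\ord_D g_i$ is nonzero and $\ord_D$ is monomial in $g$.
\end{lemma}

\begin{proof}
If all the orders vanish, there is no pole. Otherwise, an invertible monomial change of $g$, which affects neither condition, arranges that $\ord_Dg_1=e>0$ and $\ord_Dg_i=0$ for $i\geq2$. Then $\omega_g$ has at most a simple pole, with residue $e\,(d\log g_2\wedge\dots\wedge d\log g_m)|_D$. Both conditions now say that $g_2|_D,\dots,g_m|_D$ are algebraically independent.
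\end{proof}

A \emph{face polynomial} of a Laurent polynomial is the sum of its terms on a nonempty face, possibly improper, of its Newton polytope.

\begin{lemma}[Handelman \cite{Han}]\label{lem:handelman}
If all face polynomials of $p\in\Q[y_1^{\pm1},\dots,y_m^{\pm1}]$ are positive on $\R_{>0}^m$, then $p$ is a subtraction-free expression in $y$.
\end{lemma}

\begin{proof}
Write $p=\sum c_\alpha y^\alpha$ with all $c_\alpha\ne0$, and introduce variables $u_\alpha$. Let $b_1,\dots,b_r$ be binomials generating the homogeneous relations among the $y^\alpha$. A common zero of the $b_i$ in the simplex $\{u\geq0,\ \sum u_\alpha=1\}$ is, up to scale, given by $u_\alpha=y^\alpha$ on a face and $u_\alpha=0$ elsewhere, with $y$ positive \cite[Chapter~4]{Ful}. So $\sum c_\alpha u_\alpha$ is positive at these zeros. By compactness, $\sum c_\alpha u_\alpha+N\sum b_i^2$ is positive on the whole simplex for a large integer $N$. Homogenize it using $\sum u_\alpha$. By P\'olya's theorem, its product with a large power of $\sum u_\alpha$ has nonnegative coefficients. Substituting $u_\alpha=y^\alpha$ shows that $p$ times a power of $\sum y^\alpha$ has nonnegative coefficients.
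\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
On $\R_{>0}^m$, the $i$th row of the matrix defining $\Jac(f)$ is a convex combination of the exponent vectors of $f_i$. Its entries are therefore bounded there. Define $\varphi:\R^m\to\R^m$ by $\varphi_i(w)=\min\langle w,\alpha\rangle$, where $\alpha$ runs over the exponents of $f_i$. Call $w$ \emph{generic} if each minimum is attained by a single term $a_it^{\alpha_i}$, and let $A_w$ be the matrix with rows $\alpha_i$. Writing $\varepsilon^w=(\varepsilon^{w_1},\dots,\varepsilon^{w_m})$, we have
\begin{equation}\label{eq:limit}
\lim_{\varepsilon\to0^+}\Jac(f)(\varepsilon^w)=\det A_w .
\end{equation}

The implication $(1)\Rightarrow(2)$ is immediate.

\smallskip
$(2)\Rightarrow(3)$. The fiber of $f$ through a positive point consists of real points, so it is finite. Hence $\Jac(f)$ is not identically zero.

Suppose that $\Jac(f)$ has a pole along a prime divisor $D$ of $(\C^*)^m$. As in the proof of Lemma~\ref{lem:pole}, replace $f$ by an invertible monomial transform $g$ with $\ord_Dg_1=e>0$ and with $(g_2,\dots,g_m):D\dashrightarrow(\C^*)^{m-1}$ dominant. Choose a dense open set of smooth points of $D$ on which this map is \'etale and which avoids the other zeros and poles of the $g_i$. Its image contains a dense Zariski open set, and so contains a positive point. Let $x$ be a preimage.

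Near $x$ there are holomorphic coordinates $(z,g_2,\dots,g_m)$ with $g_1=z^e$. Letting $z\to0^+$ with the other coordinates fixed, we see that $x$ is a limit of points at which $f$ is positive. By (2) these points are positive, and hence so is $x$. But some $f_i$ vanishes on $D$, which is impossible at a positive point.

Thus $\Jac(f)$ is a Laurent polynomial. It is bounded on $\R_{>0}^m$, so it is a nonzero constant. By \eqref{eq:limit} it equals $\det A_w$ for a generic $w\in\Z^m$. If $|\det A_w|>1$, there is a non-positive $\zeta\in(\C^*)^m$ with $\zeta^{\alpha_i}=1$ for all $i$. The equations
\[
\varepsilon^{-\varphi_i(w)}f_i(\varepsilon^ws)=a_i\qquad(1\leq i\leq m)
\]
are polynomial in $\varepsilon$, and have the nondegenerate solution $s=\zeta$ at $\varepsilon=0$. For small $\varepsilon>0$ they have a solution $s$ near $\zeta$. Then $t=\varepsilon^ws$ violates (2).

\smallskip
$(3)\Rightarrow(1)$. We argue in three steps.

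\emph{Step 1: $f$ is a bijection of $\R_{>0}^m$, and $\varphi$ is a bijection of $\R^m$.}
The derivative of $F=\log\circ f\circ\exp$ has bounded entries and determinant $\pm1$, so its inverse is uniformly bounded. By Hadamard's global inverse function theorem, $F$ is a diffeomorphism of $\R^m$, and $F^{-1}$ is Lipschitz. Since $\varphi(w)=-\lim_{\lambda\to\infty}F(-\lambda w)/\lambda$, there is $\delta>0$ with $|\varphi(w)-\varphi(w')|\geq\delta|w-w'|$. So $\varphi$ is injective with closed image, and it is onto by invariance of domain. By \eqref{eq:limit}, its linear pieces lie in $GL_m(\Z)$. Hence $\varphi$ permutes the primitive vectors of $\Z^m$.

\emph{Step 2: $\C(f)=\C(t)$.}
Fix a generic primitive $w$, and let $\nu$ be the monomial valuation of $\C(f)$ with $\nu(f_i)=\varphi_i(w)$. This is a divisorial valuation with value group $\Z$. Any extension $\nu'$ of $\nu$ to the finite extension $\C(t)$ is a multiple of $\ord_D$, for a prime divisor $D$ on a smooth model of $\C(t)$. By Lemma~\ref{lem:pole}, the form $\omega_f=\pm\omega_t$ has a pole along $D$. By the same lemma, $\nu'$ is monomial in $t$. Therefore $\varphi(\nu'(t))=\nu'(f)=\varphi(w)$, and Step~1 gives $\nu'(t)=w$.

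So the extension is unique, and its value group is $\Z$. Its residue field is generated by the classes of the $t^\beta$ with $\langle w,\beta\rangle=0$. Since $A_w\in GL_m(\Z)$, each of these is the class of a constant times a Laurent monomial in $f$. The ramification index and the residue degree are thus both $1$, and the fundamental equality for separable extensions gives $[\C(t):\C(f)]=1$. Hence also $\Q(f)=\Q(t)$.

\emph{Step 3: the inverse is subtraction-free.}
Write $t_j=p(f)/q(f)$ with $p,q\in\Q[y_1^{\pm1},\dots,y_m^{\pm1}]$ coprime. We use the fact that a birational map which is \'etale at a point induces an isomorphism of local rings there.

Every positive point $y$ is the image of a positive point, at which $f$ is \'etale. So $p/q$ is a unit in the local ring at $y$, and coprimality gives $p(y)q(y)\neq0$. We may assume that $p$ and $q$ are positive on $\R_{>0}^m$. Their face polynomials are then nonnegative there. By Lemma~\ref{lem:handelman}, it is enough to show that these have no positive zeros.

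Consider the faces on which a primitive vector $v$ is minimized, and put $w=\varphi^{-1}(v)$. Make invertible monomial changes $t\mapsto s$ and $y\mapsto z$ so that $s$ has $w$-weights $(1,0,\dots,0)$ and $z$ has $v$-weights $(1,0,\dots,0)$. Write $s=(s_1,s')$ and $z=(z_1,z')$. The map $f$ becomes
\[
z_1=s_1h_1(s),\qquad z_i=h_i(s)\quad(i\geq2),
\]
where each $h_i$ is regular and positive at the points $(0,s')$ with $s'$ positive. At these points $\det(\partial z_i/\partial s_j)=\pm h_1\cdots h_m/(s_2\cdots s_m)\neq0$, so the map is \'etale.

The matrix $(\partial\log z_i/\partial\log s_j)$ is bounded on the positive orthant and has determinant $\pm1$. At $s_1=0$ its first column becomes $(1,0,\dots,0)^T$. So Hadamard's theorem also applies to the boundary map $(0,s')\mapsto(0,z')$, and every positive $z'$ is attained. It follows that, in the local ring at such a point $(0,z')$, the function $t_j$ is $z_1^{w_j}$ times a unit.

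Write $p=z_1^ap_0$ and $q=z_1^bq_0$, where $p_0$ and $q_0$ are polynomial in $z_1$ and not divisible by $z_1$. Then $p_0/q_0$ is a unit at $(0,z')$, so $p_0(0,z')\,q_0(0,z')\neq0$ by coprimality. Up to monomial factors, $p_0(0,z')$ and $q_0(0,z')$ are the face polynomials in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
Take $f=(p_I)_{I\in\B}$. We have seen that (a) implies (c). By \eqref{eq:pos}, (c) implies condition (2) of Proposition~\ref{prop:inverse}, which is equivalent to (b) and to (d). Finally, (b) implies that $\B$ is generating, because each $p_J$ has nonnegative coefficients, and no smaller set can be generating. The last assertion follows from that of the proposition.
\end{proof}

\section{The optimal bases with the Laurent property}\label{sec:laurent}

Every Pl\"ucker coordinate is a Laurent polynomial in $P_{\B_L}$ with nonnegative coefficients \cite{Tal}. In this section, we find all optimal bases with this property. Place $1,\dots,n$ in order on a circle.

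\begin{defn}
A \emph{pairing} of $I,J\in\M$ is a noncrossing matching of the points of $I\setminus J$ with the points of $J\setminus I$. It is \emph{admissible} if $\M$ contains every set that consists of $I\cap J$ and one endpoint of each arc. We say that $I$ and $J$ are \emph{$\M$-separated} if they have exactly one admissible pairing.
\end{defn}

\begin{example}
In Example~\ref{ex:nonlaurent}, the sets $14$ and $25$ are $\M$-separated, although the corresponding chords cross. Indeed, the pairing with arcs $15$ and $24$ is not admissible, since $45\notin\M$. The sets $13$ and $25$ are not $\M$-separated.
\end{example}

Let $X\subset\cone\setminus\{0\}$ be the cone over the open positroid variety. We use the following facts about $\C[X]$, in the homogeneous form described in \cite{Pre}.
\begin{enumerate}
\item[(C1)] The ring $\C[X]$ is a cluster algebra, with frozen variables inverted, and one of its extended clusters consists of Pl\"ucker coordinates \cite{GL}. It equals its upper cluster algebra \cite{MS16}, and its extended exchange matrices have full rank \cite{GLSS}. It is therefore the intersection of the Laurent rings of any one seed and the adjacent seeds \cite{BFZ}.
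\item[(C2)] Each $P_J$ with $J\in\M$ is a cluster monomial, that is, a monomial in an extended cluster with nonnegative exponents on the mutable variables \cite{MMSV}.
\item[(C3)] Laurent expansions of cluster variables have nonnegative integer coefficients \cite{LS}.
\item[(C4)] Let $x\neq\tilde x$ be mutable cluster variables, and expand $\tilde x$ in a seed containing $x$. The lowest exponent of $x$ is zero if $x$ and $\tilde x$ lie in a common cluster, and is negative otherwise. A set of cluster variables lies in a common cluster if every two of them do \cite{CL}.
\end{enumerate}

For an $m$-element set $\B\subseteq\M$, let $A_\B$ be the matrix whose rows are the lexicographically smallest exponent vectors of the polynomials $p_I$, $I\in\B$. Each row is read off from one path family.

\begin{thm}\label{thm:laurent}
For an $m$-element set $\B\subseteq\M$, the following are equivalent.
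\begin{enumerate}
\item[(a)] Each $P_J$ is a Laurent polynomial in $P_\B$ with nonnegative integer coefficients.
\item[(b)] $\B$ is a totally positive base, and each $P_J$ is a Laurent polynomial in $P_\B$.
\item[(c)] The elements of $\B$ are pairwise $\M$-separated, and $\det A_\B=\pm1$.
\item[(d)] $P_\B$ is an invertible monomial transform of an extended cluster of $\C[X]$.
\end{enumerate}
\end{thm}

The determinant condition in (c) cannot be dropped.

\begin{example}\label{ex:cube}
Let $\M\subset\binom{[8]}{4}$ consist of the sets with one element from each of $12$, $34$, $56$, $78$. Then $p_J=t_1\prod_{2i\in J}t_{i+1}$. Any two sets in $\M$ are $\M$-separated, since an admissible pairing can only join $2i-1$ to $2i$. However, $\B=\{1357,1468,2368,2458,2467\}$ has $\det A_\B=\pm3$.
\end{example}

To prove Theorem~\ref{thm:laurent}, we use Lam's Grassmannian version \cite{Lam} of the Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}. Let $\sigma=(\tau,T)$ consist of a noncrossing partial matching $\tau$ and a set $T$ of unmatched points, where $|T|$ plus the number of arcs is $k$. Lam attaches to $\sigma$ a quadratic form $F_\sigma$ in the Pl\"ucker coordinates, with the following properties.
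\begin{enumerate}
\item[(T1)] $P_IP_J=\sum_\tau F_{(\tau,I\cap J)}$, summed over the pairings $\tau$ of $I,J$.
\item[(T2)] For every positroid, the $F_\sigma$ that do not vanish on $\Pi$ form a basis of the degree two part of $\C[\cone]$.
\item[(T3)] Take a planar bipartite graph representing $\M$, with edge weights $z$, so that $P_I$ is the generating function of matchings with boundary $I$. Then $F_\sigma$ is a sum, with positive coefficients, of the monomials $z^\Sigma$ over the double-dimer subgraphs $\Sigma$ of boundary type $\sigma$. In particular, $F_\sigma\geq0$ on $C_\M$. The union of matchings with boundaries $I$ and $J$ has one of the types occurring in (T1).
\end{enumerate}
We also use the following facts from \cite{KLS13,KLS14,Pos}. The variety $\Pi$ is projectively normal, and its ideal is generated by the $P_K$ with $K\notin\M$. The complement of the open positroid variety in $\Pi$ is a union of positroid varieties, whose cells lie in the closure of the cell of $\M$.

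\begin{lemma}\label{lem:admissible}
A pairing $\tau$ of $I,J$ is admissible if and only if $F_{(\tau,I\cap J)}$ is nonzero on $\Pi$.
\end{lemma}

\begin{proof}
Put $\sigma=(\tau,I\cap J)$. By (T1), the pairing fails to be admissible exactly when $F_\sigma$ occurs in a product $P_KP_{K'}$ with $K\notin\M$. In that case $0\leq F_\sigma\leq P_KP_{K'}=0$ on $C_\M$. Conversely, if $F_\sigma$ vanishes on $\Pi$, it is a linear combination of such products on the Grassmannian. By (T2) for the top cell, it occurs in one of them.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $I$ and $J$ are $\M$-separated. If $g\in\C[X]$ and $g/(P_IP_J)$ is bounded on $C_\M$, then $g$ is a scalar multiple of $P_IP_J$.
\end{lemma}

\begin{proof}
Rescaling points of $C_\M$ shows that $g$ is homogeneous of degree two. Suppose that $g$ has a pole along a boundary divisor of $\Pi$. The cell of that divisor is Zariski dense in it and consists of limits of points of the cell of $\M$. This contradicts the bound. By projective normality, $g$ is a quadratic form, say $g=\sum c_\sigma F_\sigma$ in the basis (T2).

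Pass to edge weights as in (T3). The bound holds for all positive $z$, so the Newton polytope of $g$ lies in the Minkowski sum of those of $P_I$ and $P_J$. Suppose that $c_\sigma\neq0$ and that $z^\Sigma$ occurs in $F_\sigma$. Since $\Sigma$ determines $\sigma$, this monomial also occurs in $g$. Therefore $\Sigma=a+a'$, where $a$ and $a'$ are convex combinations of matchings with boundaries $I$ and $J$, respectively.

Let $M$ be a matching occurring in $a$. The vector $\Sigma-M$ has nonnegative integer entries, covers each interior vertex once, and agrees with $a'$ on the boundary edges. It is thus a matching with boundary $J$, and $\sigma$ is one of the types occurring in $P_IP_J$. By Lemma~\ref{lem:admissible}, only one of these gives a nonzero $F_\sigma$, and this $F_\sigma$ equals $P_IP_J$ on $\Pi$.
\end{proof}

The next proof adapts the known connection between compatible cluster variables and log-canonical Poisson brackets; compare \cite{GSV,Cao}.

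\begin{lemma}\label{lem:compatible}
Suppose that $I$ and $J$ are $\M$-separated, and write $P_I$ and $P_J$ as cluster monomials. If the mutable variables $x$ and $\tilde x$ occur in $P_I$ and $P_J$, respectively, then they lie in a common cluster.
\end{lemma}

\begin{proof}
Suppose not. Let $S$ be the seed in which $P_I$ is written, and let $xx'=M_1+M_2$ be the exchange relation for $x$ in $S$. Every factor of $P_J$ shares a cluster with $\tilde x$, so none of them is $x$. By (C4), the lowest exponent of $x$ in the $S$-expansion of $P_J$ is negative. Since $P_J$ is also Laurent in the seed mutated at $x$, the coefficient of this lowest power is divisible by $M_1+M_2$.

By full rank, the Laurent ring of $S$ has a $\Z$-grading in which $M_1$ and $M_2$ have different degrees, while every other exchange binomial of $S$ is homogeneous. Factors of homogeneous elements are homogeneous, so $P_J$ is not homogeneous in this grading.

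Let $\partial$ be the derivation that multiplies each monomial by its degree. It preserves the Laurent rings of $S$ and of the seeds obtained by mutating at a variable other than $x$. Moreover,
\[
x\,\partial x'=\partial(M_1+M_2)-(\deg x)(M_1+M_2),
\]
so $x\partial$ also preserves the Laurent ring of the seed mutated at $x$. By (C1), $x\partial$ preserves $\C[X]$. Hence $g=P_I\,\partial P_J=(P_I/x)\cdot x\partial P_J$ lies in $\C[X]$.

All cluster variables are positive on $C_\M$, and the $S$-expansion of $P_J$ has nonnegative coefficients. So $\partial P_J/P_J$ is bounded on $C_\M$. By Lemma~\ref{lem:rigid}, $\partial P_J$ is a scalar multiple of $P_J$. Thus $P_J$ is homogeneous, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laurent}]
The implication (d)$\Rightarrow$(a) follows from (C2) and (C3), and (a)$\Rightarrow$(b) is clear.

Assume (b). Theorem~\ref{thm:bases} and \eqref{eq:limit} give $\det A_\B=\pm1$. Let $I,J\in\B$, and let $F_\sigma$ be a term of $P_IP_J$. The ratio $F_\sigma/(P_IP_J)$ is a Laurent polynomial in $P_\B$ with values in $[0,1]$ on $C_\M$. Since $P_\B$ maps $C_\M$ onto $\R_{>0}^m$, this ratio is constant. By (T2), exactly one term of $P_IP_J$ is nonzero, and Lemma~\ref{lem:admissible} gives (c).

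Assume (c). By Lemma~\ref{lem:compatible} and (C4), there is one extended cluster $\mathbf{x}$ in which all $P_I$, $I\in\B$, are Laurent monomials. Let $E$ be their exponent matrix. The initial extended cluster in (C1) is an optimal base by (C2) and (C3), so its Jacobian is $\pm1$ by Theorem~\ref{thm:bases}. A mutation changes $\omega_{\mathbf{x}}$ only by a sign, so $\Jac(\mathbf{x})=\pm1$. Thus $\Jac(P_\B)=\pm\det E$ is constant, and by \eqref{eq:limit} it equals $\det A_\B$. Hence $E\in GL_m(\Z)$, which is (d).
\end{proof}

\section{Optimal bases and positivity tests for the top cell}\label{sec:top}

Now let $\M=\binom{[n]}{k}$ with $0<k<n$, so that $m=k(n-k)+1$. Two $k$-sets $I$ and $J$ are \emph{weakly separated} if no chord with ends in $I\setminus J$ crosses a chord with ends in $J\setminus I$. Every maximal weakly separated collection has $m$ elements and is an extended cluster \cite{Sco06,OPS}, so it satisfies Theorem~\ref{thm:laurent}(a). We prove the converse, with no Laurent hypothesis.

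\begin{thm}\label{thm:top}
For a set $\B\subseteq\binom{[n]}{k}$ of size $k(n-k)+1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\B$ is a totally positive base.
\item[(b)] $\B$ is a positivity test.
\item[(c)] $\B$ is a maximal weakly separated collection.
\end{enumerate}
\end{thm}

We first record what this says about matrices.

\begin{cor}
A set of $k\ell$ minors tests complex $k\times\ell$ matrices for total positivity if and only if the corresponding quantum minors pairwise quasi-commute.
\end{cor}

\begin{proof}
Identify the matrices with the chart $P_{[k]}=1$ of $\Gr_{k,k+\ell}$, so that the minors become the other Pl\"ucker coordinates. Adjoin $[k]$ to the given set; it is weakly separated from every $k$-set. Now apply Theorem~\ref{thm:top} and Scott's theorem that quantum minors quasi-commute exactly when the corresponding $k$-sets are weakly separated \cite[Theorem~1]{Sco05}.
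\end{proof}

The proof of Theorem~\ref{thm:top} rests on the following lemma, which fails for lower cells by Example~\ref{ex:nonlaurent}.

\begin{lemma}\label{lem:automatic}
If $\B$ is an optimal base of the top cell, then every Pl\"ucker coordinate is a Laurent polynomial in $P_\B$.
\end{lemma}

\begin{proof}
For each cyclic interval $K$ of size $k$, the set $\binom{[n]}{k}\setminus\{K\}$ is a positroid. So there is a point at which $P_K$ vanishes and all other Pl\"ucker coordinates are positive. Since $\B$ is a test, it contains every such $K$.

The ring $\C[\cone]$ is a unique factorization domain whose units are scalars, and the Pl\"ucker coordinates are pairwise non-associate primes. Let $U\subset\cone$ be the open set on which no $P_I$ with $I\in\B$ vanishes. The units on $U$ are then the scalar multiples of Laurent monomials in $P_\B$.

Write $P_J=p(P_\B)/q(P_\B)$ with $p$ and $q$ coprime Laurent polynomials, and suppose that $q$ has an irreducible factor $h$ that is not a monomial. Then $h(P_\B)$ is not a unit on $U$, so it vanishes on a prime divisor $D\subset U$. At most one Pl\"ucker coordinate $P_K$ vanishes on $D$.

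If there is such a $K$, then $K\notin\B$, so $K$ consists of at least two maximal cyclic intervals. The first elements of these intervals alternate with the elements just after them. Hence $K$ is not weakly separated from its cyclic shift $K+1$, and a maximal weakly separated collection containing $K+1$ omits $K$. In either case, there is a maximal weakly separated collection $\B'$ none of whose Pl\"ucker coordinates vanishes on $D$.

By the Laurent property of $\B'$, the functions $P_{\B'}$ are local coordinates at a general point $x$ of $D$. By Theorem~\ref{thm:bases}, we have $\omega_{P_\B}=\pm\omega_t=\pm\omega_{P_{\B'}}$, and this form does not vanish at $x$. So the birational map $P_\B$ is \'etale at $x$ and induces an isomorphism of local rings. Therefore $p/q$ is regular at $P_\B(x)$. This point is a zero of $h$, contradicting coprimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
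Conditions (a) and (b) are equivalent by Theorem~\ref{thm:bases}, and we have recalled that (c) implies them. Assume (a). By Lemma~\ref{lem:automatic} and Theorem~\ref{thm:laurent}, any $I,J\in\B$ are $\M$-separated. Every pairing is admissible for the top cell, so $I$ and $J$ have a unique pairing $\tau$.

Cut the disk along $\tau$, and direct each arc from $I\setminus J$ to $J\setminus I$. If two arcs ran in the same direction around one region, we could reconnect their ends inside that region to obtain a second pairing. So each region is bounded by at most two arcs, and two such arcs run in opposite directions around it. The arcs are therefore parallel, with $I\setminus J$ on one side and $J\setminus I$ on the other. Thus $\B$ is weakly separated, and it is maximal because it has $m$ elements.
\end{proof}

Scott's conjecture was stated for tests that are minimal under inclusion. In that form it is false, so the size hypothesis in Theorem~\ref{thm:top} is necessary.

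\begin{example}
In $\Gr_{2,6}$, let $\B$ consist of the six sides of the hexagon and the chords $13,14,25,26$. Since $P_{24}=(P_{12}P_{34}+P_{14}P_{23})/P_{13}$ and the chords $24,25,26$ form a triangulation, $\B$ is generating. However, $\B$ contains no triangulation. The side $34$ forces the triangle $134$, and the remaining quadrilateral $1456$ has neither diagonal in $\B$. By Theorem~\ref{thm:top}, no nine-element subset of $\B$ is a test. So $\B$ is a totally positive base and an inclusion-minimal test with ten elements, and it is not weakly separated.
\end{example}

Finally, the use of complex points in Theorem~\ref{thm:bases} is essential. In Example~\ref{ex:cube}, if $P_\B$ is positive at a real point, then $t_1$ and all products of three of $t_2,\dots,t_5$ are positive, so every $t_i$ is positive. Yet $P_\B$ is also positive at $t=(1,\zeta,\zeta,\zeta,\zeta)$, where $\zeta$ is a primitive cube root of unity. We do not know whether such an example exists for a top cell. That is, we leave open whether $k(n-k)+1$ Pl\"ucker coordinates that test only real points for positivity must be weakly separated.

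\begin{thebibliography}{99}

\bibitem{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

\bibitem{Cao} P.~Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem{CL} P.~Cao and F.~Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020).

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{FSB} C.~Fraser and M.~Sherman-Bennett, \emph{Positroid cluster structures from relabeled plabic graphs}, Algebr. Comb. \textbf{5} (2022).

\bibitem{Ful} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{GL} P.~Galashin and T.~Lam, \emph{Positroid varieties and cluster algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

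\bibitem{GLSS} P.~Galashin, T.~Lam, M.~Sherman-Bennett, and D.~Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem{Han} D.~Handelman, \emph{Positive polynomials and product type actions of compact groups}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~320.

\bibitem{KLS13} A.~Knutson, T.~Lam, and D.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013).

\bibitem{KLS14} A.~Knutson, T.~Lam, and D.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014).

\bibitem{Lam} T.~Lam, \emph{Dimers, webs, and positroids}, J. Lond. Math. Soc. \textbf{92} (2015).

\bibitem{LS} K.~Lee and R.~Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. \textbf{182} (2015).

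\bibitem{MMSV} K.~M\'esz\'aros, G.~Musiker, M.~Sherman-Bennett, and A.~Vidinas, \emph{Dimer face polynomials in knot theory and cluster algebras}, arXiv:2408.11156.

\bibitem{MS16} G.~Muller and D.~Speyer, \emph{Cluster algebras of Grassmannians are locally acyclic}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{MS17} G.~Muller and D.~Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. \textbf{115} (2017).

\bibitem{OPS} S.~Oh, A.~Postnikov, and D.~Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. \textbf{110} (2015).

\bibitem{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Pre} M.~Pressland, \emph{Quasi-coincidence of cluster structures on positroid varieties}, arXiv:2307.13369.

\bibitem{RS} B.~Rhoades and M.~Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. \textbf{9} (2005).

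\bibitem{Sco05} J.~Scott, \emph{Quasi-commuting families of quantum minors}, J. Algebra \textbf{290} (2005); numbering as in arXiv:math/0008100.

\bibitem{Sco06} J.~Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. \textbf{92} (2006).

\bibitem{Tal} K.~Talaska, \emph{Combinatorial formulas for Le-coordinates in a totally nonnegative Grassmannian}, J. Combin. Theory Ser. A \textbf{118} (2011).

\end{thebibliography}

\end{document}
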